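\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\hbar}
\newcommand{\te}{\vartheta}
\newcommand{\At}{\mathbb A}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Ab}{\mathcal A}
\newcommand{\Zb}{\mathcal Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sl}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
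\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\id}{\mathrm{id}}

\title[3d mirror symmetry by specialization]
{Bow varieties: 3d mirror symmetry of stable envelopes by specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N34, 14J33, 14M15}

\begin{document}

\begin{abstract}
Botta and Rim\'anyi proved that the elliptic stable envelopes of type A bow
varieties satisfy 3d mirror symmetry. We give a short proof. The normalized
restriction matrix of a bow variety is shown to be a submatrix of the one for
the cotangent bundle of a full flag variety, with the equivariant and K\"ahler
variables specialized to arithmetic progressions of step $\h$. This description
treats the two kinds of variables alike. The theorem therefore follows from the
self-duality of full flags, which we also prove.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

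Three dimensional mirror symmetry pairs holomorphic symplectic varieties that
may differ even in dimension, and predicts that their elliptic stable envelopes
carry the same information. For type A bow varieties this is the main theorem of
Botta and Rim\'anyi \cite{BR}. In this paper we deduce that theorem, in full
generality, from a single specialization formula.

\subsection{Stable envelopes}
All variables are written additively, and $\te$ is the odd Jacobi theta function
of an elliptic curve $\C/\Lambda$. To a torus fixed point $f$ of a suitable
variety $X$, Aganagic and Okounkov \cite{AO,Ok} attach an elliptic class
$\Stab(f)$. It depends on equivariant variables $a$, K\"ahler variables $z$, and
the weight $\h$ of the symplectic form. We study the matrix
\[
S^X_{f,g}(a,z,\h)=\frac{\Stab(f)|_g}{\Stab(g)|_g}.
\]
For $X=T^*\mathbb P^1$ it is unitriangular of size two, with off-diagonal entry
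$\delta(a_1-a_2,z_1-z_2)$, where
\[
\delta(x,y)=\frac{\te(\h)\,\te(x+y)}{\te(x)\,\te(y)}.
\]

\subsection{3d mirror symmetry}
This entry only changes sign under $a\leftrightarrow z$, $\h\mapsto-\h$. Okounkov
predicted that the same substitution turns the matrix of $X$ into the transposed
matrix of its mirror $X^!$, up to signs. Rim\'anyi, Smirnov, Varchenko and Zhou
confirmed this for cotangent bundles of Grassmannians \cite{RSVZ1} and of full
flag varieties \cite{RSVZ2}. Full flags of any Lie type are treated in \cite{RW}.

\subsection{Bow varieties and the Main Theorem}
A brane diagram $\DD$ with $m$ NS5 branes and $n$ D5 branes defines a bow variety
$X$. Its fixed points are the $m\times n$ matrices $f$ of zeros and ones, called
\emph{tables}, with prescribed row sums $r_i$ and column sums $c_j$. Exchanging
the two kinds of branes gives $\DD^!$ and $X^!$, and the mirror of $f$ is the
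table $f^!_{ji}=1-f_{ij}$. Put
\[
\varepsilon(f)=(-1)^{\sum_{i<k,\ j<l}f_{ij}f_{kl}}.
\]

\medskip
\noindent\textbf{Main Theorem} (\cite[Theorem 8.1]{BR}).
\emph{For every bow variety $X$ and all fixed points $f,g$,}
\begin{equation}\label{eq:main}
S^X_{f,g}(a,z,\h)=\varepsilon(f)\,\varepsilon(g)\,S^{X^!}_{g^!,f^!}(z,a,-\h).
\end{equation}

\subsection{The proof}\label{sec:idea}
One may assume that all $r_i$ and $c_j$ are positive. Number the $N$ ones of a
table $f$ in two ways. The \emph{row order} reads the rows from top to bottom,
each from right to left. The \emph{column order} reads the columns from left to
right, each from top to bottom. Let $\hat f$ be the permutation that sends the
number of a one in the row order to its number in the column order. For example,
$f=\left(\begin{smallmatrix}1&0&1\\1&1&0\end{smallmatrix}\right)$ gives
$\hat f=4132$. Define two vectors of length $N$ by concatenation:
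\begin{equation}\label{eq:strings}
\hat a=\big(a_j,\ a_j-\h,\ \dots,\ a_j-(c_j-1)\h\big)_{j=1}^n,\qquad
\hat z=\big(z_i-(r_i-1)\h,\ \dots,\ z_i-\h,\ z_i\big)_{i=1}^m .
\end{equation}
Let $S_{u,v}$, without superscript, be the matrix of the cotangent bundle of the
variety of full flags in $\C^N$. We will prove
\begin{equation}\label{eq:key}
S^X_{f,g}(a,z,\h)=S_{\hat f,\hat g}(\hat a,\hat z,\h).
\end{equation}
Passing to the mirror exchanges the roles of rows and columns in this recipe, so
\eqref{eq:main} becomes a specialization of its own full flag case. Both
\eqref{eq:key} and the full flag case come from one tool: a class supported on
the union of all attracting cells is a combination of stable envelopes with
entire coefficients, and quasi-periodicity forces almost all of these to vanish.

The plan of reducing to full flags by resolving branes is that of \cite{BR}.
There the branes are split one at a time, and each splitting writes the two sides
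of \eqref{eq:main} as sums, one by a pushforward along Grassmannians and the other
by an R-matrix. Matching the coefficients uses the composition and duality
theorems for stable envelopes, a localization theorem for bow varieties, and
mirror symmetry for $T^*\mathbb P^k$. We apply the NS5 correspondence of
\cite{BR} in the opposite direction. Then no sums appear, all branes can be
resolved at once, and none of those ingredients is needed.

Several other ideas are borrowed. Our tool is the rigidity argument of
\cite[\S3.5]{AO} and \cite{Ok}. The description of bow varieties by slices is due
to Ji \cite{Ji}, following \cite{MV,NT}. For full flags we compare two
recursions, as in \cite{RSVZ2,RW}, using a variant of the wiring diagram formula
of \cite{LXZ}. Specializations of the kind \eqref{eq:strings} occur for gauge
theory vacua in \cite{GK}, for elliptic Schubert classes of $G/P$ in
\cite{KRW,LXZ}, and for vertex functions in \cite{BD}.

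We take the definitions from \cite{BR} but use none of its results. Beyond formal
properties of elliptic cohomology, we quote the facts (F1)--(F4) of
Section~\ref{sec:bow} and the existence and uniqueness of stable envelopes.

\section{Brane diagrams, bow varieties, slices}\label{sec:bow}

\subsection{The bow variety}
A brane diagram is a row of NS5 branes $\Zb_1,\dots,\Zb_m$ and D5 branes
$\Ab_1,\dots,\Ab_n$, interlaced in any way and numbered from the left. Each gap
carries a vector space $W$, and the two outer spaces are zero. Superscripts $-$
and $+$ refer to the gaps to the left and to the right of a brane. The diagram is
\emph{separated} if all NS5 branes precede all D5 branes.

Each D5 brane $\Ab$ has a line $\C_\Ab$, and the torus $\At=(\C^\times)^n$ scales
these lines. Let $\Tt=\At\times\C^\times_\h$; a prefix $\h$ denotes the twist by
the weight $\h$. Consider maps $B\in\h\End(W)$ for all gaps, together with
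\begin{itemize}
\item at each NS5 brane, $C\in\h\Hom(W^+,W^-)$ and $D\in\Hom(W^-,W^+)$ with
$B^-=-CD$ and $B^+=-DC$;
\item at each D5 brane, $A\in\Hom(W^+,W^-)$, $\sfa\in\Hom(\C_\Ab,W^-)$ and
$\sfb\in\h\Hom(W^+,\C_\Ab)$ with $B^-A-AB^++\sfa\sfb=0$.
\end{itemize}
At each D5 brane one requires that (S1) $\ker A\cap\ker\sfb$ contains no nonzero
$B^+$-invariant subspace, and that (S2) the images of $A$ and $\sfa$ generate
$W^-$ under $B^-$. Such data are \emph{stable} if there is no proper graded
subspace of $\bigoplus W$ that is invariant under $A,B,C,D$, contains the images
of the maps $\sfa$, and modulo which every $A$ is an isomorphism
\cite[\S2.4]{NT}. The bow variety $X$ is the quotient of the stable data by
$\prod\mathrm{GL}(W)$. It is smooth, and each $W$ gives a tautological bundle
$\xi$. We use the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Normal form} (\cite[Prop.~2.9]{Ta}, \cite[Prop.~3.2]{NT}).
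If $w=\dim W^--\dim W^+\ge0$ at a D5 brane, then (S1) and (S2) hold if and only if
\[
\big(\sfa,\,B^-\sfa,\,\dots,\,(B^-)^{w-1}\sfa,\,A\big):\ \C^w\oplus W^+\to W^-
\]
is an isomorphism. If $w\le0$, the same holds for the transposed maps, with $\sfb$
in place of $\sfa$. In particular $\xi^--\xi^+$ is \emph{trivial}, meaning that it
comes from $K_\Tt(\mathrm{pt})$.

\item[(F2)] \emph{Hanany--Witten transition} (\cite{NT}, \cite[\S3.3]{RS}).
Suppose that a diagram contains $\xi_1\,\Zb\,\xi_2\,\Ab\,\xi_3$. Replacing this
portion by $\xi_1\,\Ab\,\xi_2'\,\Zb\,\xi_3$ gives an isomorphic variety, where
$\xi_2'=\xi_1+\xi_3+\C_\Ab-\xi_2$ in K-theory and the new line of $\Ab$ is
$\h^{-1}\C_\Ab$.

\item[(F3)] \emph{Fixed points} (\cite[\S4]{RS}). For $f\in X^\At$, let $f_{ij}$
be the multiplicity of the $\At$-character $\C_{\Ab_j}$ in $(\xi^+-\xi^-)|_f$ at
$\Zb_i$, increased by one if $\Ab_j$ is to the left of $\Zb_i$. This identifies
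$X^\At$ with the set of tables whose row and column sums are certain numbers
$r_i$ and $c_j$, the \emph{charges}. Transitions preserve tables. If
$X^\At\ne\emptyset$, they bring the diagram to separated form.
\end{itemize}
We define $a_j$ as the weight of $\C_{\Ab_j}$ plus $\h$ times the number of NS5
branes to the right of $\Ab_j$. Then $a_j$ is unchanged by transitions. This
builds in the reparametrization by which \cite{BR} identifies equivalent
diagrams; compare \cite{LR}.

\subsection{Quadratic forms}
For a virtual bundle $\xi$, let $|\xi|$ be the sum of its Chern roots and $Q(\xi)$
the sum of their squares. We write $\equiv$ for equality modulo quadratic forms in
$a,z,\h$ alone. Thus
\begin{equation}\label{eq:flip}
Q(\h\xi^\vee)\equiv Q(\xi)-2\h|\xi|.
\end{equation}
Let $\eta_k$ be any tautological bundle between $\Zb_k$ and $\Zb_{k+1}$, and let
$\ell_k$ count the D5 branes to the left of $\Zb_k$. The line bundle used in
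\cite[\S3.3, \S5.5]{BR} to define stable envelopes has the quadratic form
\begin{gather}
Q_X=Q(\alpha)+2\sum_{k=1}^{m-1}|\eta_k|\,\big(z_k-z_{k+1}+(\ell_{k+1}-r_k)\h\big),
\label{eq:QX}\\
\alpha=\h\Big(\sum_{\Ab}\Hom(\xi^-,\xi^++\C_\Ab)+\sum_{\Zb}\Hom(\xi^+,\xi^-)
-\sum_{\xi}\End(\xi)\Big).\notag
\end{gather}
Only its class modulo $\equiv$ will matter. By (F1) this class does not depend on
the choice of $\eta_k$.

\begin{lemma}[{cf.\ \cite[\S3.3]{BR}}]\label{lem:HW}
Hanany--Witten transitions preserve $Q_X$ modulo $\equiv$.
\end{lemma}

\begin{proof}
In the notation of (F2), the affected terms of $\alpha$ add up to
$\h\Hom(\xi_2,\xi_2')$ before the transition, and to
$\h\Hom(\xi_2-\C_\Ab,\xi_2')+\Hom(\xi_1,\C_\Ab)$ after it. So $\alpha$ gains
$\Hom(\xi_1,\C_\Ab)-\h\Hom(\C_\Ab,\xi_2')$. Since $\xi_2'-\xi_1$ is trivial,
$Q(\alpha)$ gains $-2\h|\xi_1|$ by \eqref{eq:flip}. If $\Zb=\Zb_k$ with $k>1$,
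then $\ell_k$ grows by one, and the sum in \eqref{eq:QX} gains $2\h|\xi_1|$.
If $k=1$, then $\xi_1$ is trivial.
\end{proof}

\subsection{Cotangent bundles of flag varieties}
Let $V=\C^N$ have weights $x_1,\dots,x_N$, and let $\fg=\h\End(V)$. The matrix
entry $B_{pq}$ has weight $\h+x_p-x_q$. For $r_1+\dots+r_m=N$, let $\Fl_r$ be the
variety of flags $V=K_0\supset\dots\supset K_m=0$ with $\EE_i=K_{i-1}/K_i$ of rank
$r_i$. Its tangent class is $T\Fl_r=\sum_{i<k}\Hom(\EE_k,\EE_i)$. Put
\begin{gather*}
M_r=T^*\Fl_r=\{(K,B)\in\Fl_r\times\fg:\ BK_{i-1}\subset K_i\text{ for all }i\},\\
Q_r=Q(T\Fl_r)+2\sum_i|\EE_i|\,(z_i+r_{<i}\h),\qquad r_{<i}=r_1+\dots+r_{i-1}.
\end{gather*}
The projection $\mu:M_r\to\fg$ is proper and $\mathrm{GL}(V)$-equivariant.

\begin{itemize}
\item[(F4)] (\cite[Theorem 7.3]{Na}, transposed.) Consider the data of a row of
NS5 branes with $V$ at one end and $0$ at the other. They are generated by $V$ if
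and only if the maps pointing away from $V$ are onto. Up to base change away from
$V$, such data form the cotangent bundle of a flag variety. The flag consists of
the kernels of the composite maps out of $V$, and $B$ is the endomorphism of $V$.
\end{itemize}

\subsection{Slices}\label{sec:slices}
Cut the basis of $V$ into consecutive blocks of positive sizes $c_1,\dots,c_n$,
and let $\Tt$ act through $x=\hat a$. Let $J\in\fg$ send each basis vector to the
next one in its block, and the last one to zero. It is $\Tt$-fixed. In each of the
$n^2$ blocks of a matrix, select either the first row or the last column, and let
$\fs$ be the space of matrices supported on the selected entries. We call
$\Sl=J+\fs$ a \emph{slice of type $c$}. A \emph{slice variety} is a smooth variety
$Y=\mu^{-1}(\Sl)\subset M_r$, equipped with the form $Q_r$.

At an $\At$-fixed point of $Y$, the matrix $B$ is a nilpotent direct sum of
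companion matrices, so $B=J$. The flag is graded by blocks and satisfies
$JK_{i-1}\subset K_i$. Hence it is a coordinate flag, and the successive vectors
of a block lie in pieces $\EE_i$ with strictly increasing $i$. So the fixed points
are the pairs $(\tilde f,J)$, where $f$ is a table with sums $r,c$, and $\tilde f$
is the coordinate flag whose piece $\EE_i$ is indexed by the numbers, in the
column order, of the ones in row $i$ of $f$.

For a vector $z=(z_1,\dots,z_n)$ write $z^*=(-z_n,\dots,-z_1)$.

\begin{proposition}\label{prop:slice}
Let $\DD$ be separated, with positive charges $r$ and $c$.
\begin{enumerate}
\item $X$ is a slice variety of type $c$ in $M_r$, with the same variables and the
same tables.
\item $X^!$ is a slice variety of type $r$ in $M_{(c_n,\dots,c_1)}$. If $X^!$ has
variables $(a,z,\h)$, the slice variety has equivariant variables $a_i+(r_i-n)\h$
and K\"ahler variables $z^*$. The point $f^!$ has the table
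$f'_{ki}=f_{i,n+1-k}$ in the slice variety.
\end{enumerate}
In both cases the quadratic forms agree modulo $\equiv$.
\end{proposition}

\begin{proof}
Let $V$ be the space between the two kinds of branes. Since the outer space is
zero, a destabilizing subspace contains every space adjacent to a D5 brane. So
stability says that $V$ generates the NS5 part, and (F4) applies.

(1) At a D5 brane, use (F1) to write $W^-=\C^w\oplus W^+$, where $w>0$. The map
$B^-$ sends each of the first $w-1$ basis vectors to the next one, sends the
$w$-th to an arbitrary vector, and equals $B^+-\sfa\sfb$ on $W^+$. Its matrix thus
consists of a Jordan block, a free column, the row $-\sfb$, and the corner $B^+$.
Doing this at all D5 branes uses up the base changes on the D5 side. It gives $V$
a basis with weights $\hat a$, and identifies the D5 data with a point $B$ of a
slice: last columns are selected on and below the block diagonal, and first rows
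above it. Hence $X=\mu^{-1}(\Sl)$, and the tables agree by (F3).

We have $V/K_k=\h^{m-k}\eta_k$. Up to trivial terms,
\[
\alpha=\sum_{k=1}^{m-1}\big(\Hom(V/K_{k+1},V/K_k)-\h\End(V/K_k)\big),
\]
so $Q(\alpha)\equiv Q(T\Fl_r)$ by \eqref{eq:flip}. In the sum in \eqref{eq:QX},
the coefficient of $2|\EE_i|$ telescopes to $z_i+r_{<i}\h$ plus a term independent
of $i$. That term can be dropped, because $\sum\EE_i=V$ is trivial.

(2) The transposed argument gives $V^\vee$ a basis made of the covectors
$\sfb B^p$ of the D5 branes. Take the dual basis of $V$ in reverse order. This
reflects matrices in the antidiagonal, which preserves the shape of $J$ and
exchanges first rows with last columns. So $B$ runs over a slice of type $r$. The
first vector of block $i$ is dual to $\sfb B^{r_i-1}$, and its weight is
$(a_i-n\h)+r_i\h$.

Now $\eta_k=V/K_{n-k}$, and the kernel of $D$ at $\Zb_j$ is $\EE_{n+1-j}$, of rank
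$c_j$. With (F3), this gives the table $f'$. Up to trivial terms,
$\alpha=\h\sum_k\Hom(\eta_k,\EE_{n+1-k})=\h(T\Fl)^\vee$. Therefore
\[
Q(\alpha)\equiv Q(T\Fl)-2\h\sum_j(c_{<j}-c_{>j})\,|\EE_{n+1-j}|.
\]
The coefficient of $2|\eta_k|$ in \eqref{eq:QX} is now $z_k-z_{k+1}+c_k\h$, which
contributes $z_1-z_j+c_{<j}\h$ to that of $2|\EE_{n+1-j}|$. After dropping $z_1$,
the total coefficient is $-z_j+c_{>j}\h$, as required.
\end{proof}

\section{Elliptic stable envelopes}

\subsection{Definition}
Elliptic classes are sections of line bundles on the equivariant elliptic
cohomology scheme; see \cite[Appendix A]{Ok}. We record the line bundle by its
quadratic form: $\prod\te(w)^{n_w}$ has the form $\sum n_ww^2$. In particular the
Euler class $\te(\xi)$ has the form $Q(\xi)$. Pushforward along a closed embedding
with normal bundle $\nu$ adds $Q(\nu)$ to the form, and pushforward followed by
restriction is multiplication by $\te(\nu)$. A class is \emph{supported} on a
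closed invariant set if it vanishes on the complement. Our classes are holomorphic
in $a$ and meromorphic in $z$ and $\h$.

We use two elementary facts about an entire function of one variable $t$. If it has
the form $2t\lambda$, then it is zero for $\lambda\notin\Lambda$ and constant for
$\lambda=0$. If it has the form $t^2+2t\lambda$, then it is a multiple of
$\te(t+\lambda)$.

Let $Y$ be a smooth quasi-projective $\Tt$-variety with $Y^\At$ finite, equipped
with a form $Q_Y$. We always use the standard chamber, in which the $\At$-weights
$a_j-a_k$ with $j<k$ are repelling. Let $\Att(f)$ be the attracting cell of $f$,
and assume that $\Att(Y)=\bigcup_f\Att(f)$ is closed. The relations
$g\in\overline{\Att(f)}$ generate a partial order $g\le f$, and the sets
$\bigcup_{g\le f}\Att(g)$ are closed. Let $N_f^-$ be the repelling part of $T_fY$,
and put
\[
e_f=\te(N_f^-),\qquad q_f=Q_Y|_f-Q(N_f^-).
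\]
The \emph{stable envelope} $\Stab(f)$ is a class of the form $Q_Y-q_f$ that is
supported on $\bigcup_{g\le f}\Att(g)$ and equals $[\Att(f)]$ away from
$\bigcup_{g<f}\Att(g)$. In particular $\Stab(f)|_f=e_f$. Note that $Q_Y-q_f$
depends only on $Q_Y$ modulo $\equiv$.

Call $(z,\h)$ \emph{nonresonant} if, for all $f\ne g$, the coefficient of some
$2a_j$ in $q_f-q_g$ lies outside $\Lambda$. We assume:
\begin{itemize}
\item[$(*)$] no $q_f-q_g$ has terms quadratic in $a$, and a generic $(z,\h)$ is
nonresonant.
\end{itemize}
By \cite[Theorem 1]{Ok}, stable envelopes then exist, are unique, and are regular
at nonresonant $(z,\h)$.

For $M_r$, with equivariant variables $x$, properness of $\mu$ gives
\begin{equation}\label{eq:att}
\Att(M_r)=\{(K,B):\ B\text{ is lower triangular}\}.
\end{equation}
Condition $(*)$ holds because $TM_r=T\Fl_r+\h(T\Fl_r)^\vee$, and because the
$z$-dependent part $2\sum_i z_i|\EE_i|$ of $q_f$ determines the coordinate flag
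$f$. Slice varieties are covered by Lemma~\ref{lem:thick} below.

\subsection{Recognizing stable envelopes}
The K\"ahler variables enter only as parameters. Hence the next two statements
remain true after any linear substitution for them that preserves $(*)$.

\begin{lemma}\label{lem:expand}
Let $\gamma$ be a class supported on $\Att(Y)$, of the form $Q_Y+P(a,z,\h)$. Then
$\gamma=\sum_gb_g\Stab(g)$, where $b_g(a,z,\h)$ is entire in $a$ and has the form
$P+q_g$.
\end{lemma}

\begin{proof}
List the fixed points as $g_1,g_2,\dots$ so that the sets
$Z_k=\bigcup_{l\le k}\Att(g_l)$ are closed and $Z_k$ supports $\Stab(g_k)$.
Suppose that $\gamma$ is supported on $Z_k$. On $Y\setminus Z_{k-1}$ it is then
supported on the closed submanifold $\Att(g_k)$, an affine space. By the
Thom--Gysin sequence it equals $b\,[\Att(g_k)]$ there, with $b$ regular wherever
$\gamma$ is. The coefficient is unique, hence globally defined, because
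$\gamma|_{g_k}=b\,e_{g_k}$. This equation also gives its form. Now
$\gamma-b\Stab(g_k)$ is supported on $Z_{k-1}$, and we continue by induction.
\end{proof}

\begin{corollary}\label{cor:recognize}
Suppose moreover that $\gamma|_f=b\,e_f$ for one fixed point $f$, where $b\ne0$
does not depend on $a$. Then $\gamma=b\Stab(f)$.
\end{corollary}

\begin{proof}
The function $b_g/b$ is entire in $a$ and has the form $q_g-q_f$. By $(*)$ it
vanishes for $g\ne f$. Restricting to $f$ gives $b_f=b$.
\end{proof}

\subsection{Full flags}
Let $\Fl=\Fl_{(1,\dots,1)}$ and $M=T^*\Fl$. We denote the K\"ahler variables of $M$
by $y$, and put $t_k=|\EE_k|$. Fixed points are permutations $v$, with
$t_k|_v=x_{v(k)}$. Each pair $i<k$ contributes one weight to $N_v^-$, namely
\begin{equation}\label{eq:weights}
t_i-t_k\quad\text{if }v(i)<v(k),\qquad\qquad \h+t_k-t_i\quad\text{if }v(i)>v(k).
\end{equation}
The cell $\Att(v)$ lies over the Schubert cell of dimension $\inv(v)$, the number
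of inversions. So $S_{u,v}=0$ unless $v\le u$ in the Bruhat order. The sum of
$t_i-t_k$ over the inversions of $v$ is $\sum_k(v(k)-k)t_k$. It follows that
\begin{equation}\label{eq:qv}
q_v=2\sum_kx_{v(k)}\,y_k+2\h\sum_p(p-1)x_p-\inv(v)\h^2 .
\end{equation}
Thus $(y,\h)$ is nonresonant whenever the $y_k$ are distinct modulo $\Lambda$. In
particular, the substitution $y=\hat z$ preserves $(*)$.

\section{D5 resolutions}

Let $Y=\mu^{-1}(\Sl)\subset M_r$ be a slice variety. We compare the stable
envelopes of $Y$ and $M_r$ by restriction. In order to apply
Corollary~\ref{cor:recognize}, we first give $Y$ the repelling directions of $M_r$
that it lacks.

Let $\fu\subset\fg$ consist of the strictly block upper triangular matrices. This
is the $\At$-repelling part of $\fg$. Put
\[
\Omega=\{B\in\fg:\ [\fg,B]+\fs=\fg\},\qquad
Y^\circ=\mu^{-1}(\Sl\cap\Omega),\qquad
Y^+=\mu^{-1}\big((\Sl+\fu)\cap\Omega\big).
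\]

\begin{lemma}\label{lem:thick}
The variety $Y^+$ is smooth and has the same fixed points and attracting cells as
$Y$. These cells make up the locus where $B$ is block lower triangular. At a fixed
point, $Y^+$ and $M_r$ have the same $\At$-repelling weights. Both $Y$ and $Y^+$
satisfy $(*)$, and $S^{Y^+}=S^Y$.
\end{lemma}

\begin{proof}
A matrix that is trace-orthogonal to $[\fg,J]+\fs$ commutes with $J$, and each of
its blocks has zero first column or zero last row. A map intertwining two Jordan
blocks is determined by its first column, and also by its last row. So the matrix
is zero, and $J\in\Omega$. Since $\Omega$ is open and $\Tt$-invariant, $Y^\circ$
contains $\Att(Y)$.

As $\mu$ is proper, a point of $Y$ is attracted to a fixed point exactly when $B$
is block lower triangular. Every block lower triangular element of $\Sl+\fu$ lies
in $\Sl$. This proves the claims about fixed points and cells.

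The image of $d\mu$ at $(K,B)$ contains $[\fg,B]$. So over $\Omega$ the map $\mu$
is transverse to $\Sl$ and to $\Sl+\fu$. Hence $Y^+$ is smooth, and its normal
space $\fg/(\fs+\fu)$ in $M_r$ has no repelling weights. Also, $Y^\circ$ is closed
in $Y^+$, with trivial normal bundle $\nu=(\fs+\fu)/\fs$.

Since $TM_r=T\Fl_r+\h(T\Fl_r)^\vee$, the forms $q_f$ of $Y^+$ have no terms
quadratic in $a$. Those of $Y$ differ from them by $Q(\nu)$. Their $z$-dependent
part $2\sum f_{ij}z_ia_j$ determines $f$, so $(*)$ holds. Finally, restrict the
stable envelopes of $Y$ to $Y^\circ$ and push them forward to $Y^+$. The resulting
classes satisfy the definition of the stable envelopes of $Y^+$. All fixed point
restrictions get multiplied by $\te(\nu)\neq0$, so $S^{Y^+}=S^Y$.
\end{proof}

\begin{proposition}\label{prop:D5}
We have $S^Y_{f,g}(a,z,\h)=S^{M_r}_{\tilde f,\tilde g}(\hat a,z,\h)$.
\end{proposition}

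\begin{proof}
Set $x=\hat a$ in the class $\Stab(\tilde f)$ of $M_r$, and let $\gamma_f$ be its
restriction to $Y^+$. By \eqref{eq:att} and Lemma~\ref{lem:thick}, it is supported
on $\Att(Y^+)$. The points $g=(\tilde g,J)$ and $(\tilde g,0)$ lie on a line fixed
by $\Tt$. Hence $M_r$ has the same $\Tt$-weights at both, and
$\gamma_f|_g=\Stab(\tilde f)|_{\tilde g}$ at $x=\hat a$.

The space $N^-_{\tilde f}$ has one weight for each pair $p<q$ of basis vectors that
lie in different pieces $\EE_i$. Pairs from different blocks give the
$\At$-repelling weights of $M_r$, that is, those of $Y^+$. For a pair within one
block, $p$ lies in an earlier piece than $q$, and the weight is
$x_p-x_q=(q-p)\h$. Therefore, on $Y^+$,
\[
\gamma_f|_f=b\,e_f,\qquad b=\prod_{j=1}^n\ \prod_{1\le p<q\le c_j}\te((q-p)\h).
\]
Corollary~\ref{cor:recognize} gives $\gamma_f=b\Stab(f)$. The factor $b$ is the
same for all $f$, so $\gamma_f|_g/\gamma_g|_g=S^{Y^+}_{f,g}=S^Y_{f,g}$.
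\end{proof}

\section{NS5 resolutions}

Cut $\{1,\dots,N\}$ into consecutive intervals of lengths $r_1,\dots,r_m$, and let
$\pi:\Fl\to\Fl_r$ be the forgetful map. Its relative tangent bundle $T_\pi$ has the
Chern roots $t_i-t_k$, for $i<k$ in the same interval.

\begin{proposition}\label{prop:NS5}
If the permutations $u$ and $v$ are decreasing on each interval, then
\[
S^{M_r}_{\pi(u),\pi(v)}(x,z,\h)=S_{u,v}(x,\hat z,\h).
\]
\end{proposition}

\begin{proof}
Let $L=\{(K,B)\in M:\ (\pi(K),B)\in M_r\}$, with its inclusion $\iota:L\to M$ and
its projection $\varpi:L\to M_r$. It is the subbundle $\pi^*T^*\Fl_r$ of $T^*\Fl$,
so its normal bundle is $\h T_\pi^\vee$. Put
\[
\gamma_u=\iota_*\varpi^*\Stab(\pi(u)),\qquad\text{so that}\qquad
\gamma_u|_v=\te(\h T_\pi^\vee)|_v\cdot\Stab(\pi(u))|_{\pi(v)}.
\]
Neither map changes $B$, so $\gamma_u$ is supported on $\Att(M)$ by
\eqref{eq:att}.

By \eqref{eq:flip}, the form of $\gamma_u$ is equivalent to
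\[
Q_r+Q(\h T_\pi^\vee)\equiv Q(T\Fl)+2\sum_i|\EE_i|\,(z_i+r_{<i}\h)-2\h|T_\pi|,
\]
where the $\EE_i$ are the bundles of $\Fl_r$. For $k=r_{<i}+p$ with
$1\le p\le r_i$, the coefficient of $2t_k$ in the last two terms is
\[
z_i+r_{<i}\h-(r_i+1-2p)\h=\hat z_k+(k-1)\h .
\]
So this is the form of $M$ at $y=\hat z$.

If $v$ is decreasing on each interval, then \eqref{eq:weights} gives
$e_v=\te(\h T_\pi^\vee)|_v\cdot e_{\pi(v)}$. In particular $\gamma_u|_u=e_u$, and
Corollary~\ref{cor:recognize} shows that $\gamma_u=\Stab(u)$ at $y=\hat z$.
Dividing $\gamma_u|_v$ by $e_v$ gives the claim.
\end{proof}

The permutation $\hat f$ of Section~\ref{sec:idea} is decreasing on each interval,
and $\pi(\hat f)=\tilde f$. So Propositions~\ref{prop:D5} and~\ref{prop:NS5}
combine to give the specialization formula.

\begin{theorem}\label{thm:special}
For every slice variety $Y$ we have
$S^Y_{f,g}(a,z,\h)=S_{\hat f,\hat g}(\hat a,\hat z,\h)$. \qed
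\end{theorem}

\section{3d mirror symmetry of stable envelopes}

\subsection{Two recursions for full flags}
Let $s=s_i$ be a simple transposition. We write $sx$ for $x$ with $x_i$ and
$x_{i+1}$ exchanged, and $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a
statement. Given permutations $u$ and $v$, put
\begin{gather*}
\sigma=x_i-x_{i+1},\quad \lambda=y_{u^{-1}(i)}-y_{u^{-1}(i+1)},\quad
\tau=x_{v(i)}-x_{v(i+1)},\quad \rho=y_i-y_{i+1},\\
\kappa(t)=\frac{\te(t+\h)\,\te(t-\h)}{\te(t)^2}.
\end{gather*}

\begin{proposition}\label{prop:left}
For all $u$ and $v$,
\begin{equation}\label{eq:L}
\kappa(\lambda)^{[su<u]}\,S_{su,v}(x,y)=
\delta(\sigma,\lambda)\,S_{u,v}(x,y)+\kappa(\sigma)^{[sv>v]}\,S_{u,sv}(sx,y).
\end{equation}
\end{proposition}

\begin{proof}
The permutation matrix $s$ acts on $M$ and on classes, by
$(s\gamma)|_v(x)=\gamma|_{sv}(sx)$. On the support of $s\Stab(u)$, the only entry
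of $B$ above the diagonal that can be nonzero is $B_{i,i+1}$. The Euler class
$\te(\h+\sigma)$ is supported on the zero set of this entry. So the product
$\te(\h+\sigma)\,s\Stab(u)$ is supported on $\Att(M)$, and
Lemma~\ref{lem:expand} writes it as $\sum_wb_w\Stab(w)$.

By \eqref{eq:qv} we have $q_u(sx)=q_{su}(x)+2\h\sigma$, up to terms free of $x$.
Hence, as a function of $x$, the coefficient $b_w$ has the form
\[
\sigma^2+2\sum_k\big(x_{w(k)}-x_{su(k)}\big)\,y_k .
\]
If $w\notin\{u,su\}$, then $w^{-1}(p)\ne u^{-1}(p)$ for some $p\notin\{i,i+1\}$.
Viewing $b_w$ as a function of $x_p$, we see that it vanishes. For $w=u$ and $w=su$
the forms are $\sigma^2+2\sigma\lambda$ and $\sigma^2$. So these two coefficients
are multiples of $\te(\sigma+\lambda)$ and $\te(\sigma)$.

Take $u<u'=su$. We have shown that, with $\beta_1,\dots,\beta_4$ free of $x$,
\[
\te(\h+\sigma)\begin{pmatrix}s\Stab(u)\\ s\Stab(u')\end{pmatrix}
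=R(\sigma)\begin{pmatrix}\Stab(u)\\ \Stab(u')\end{pmatrix},\qquad
R(\sigma)=\begin{pmatrix}\beta_1\te(\sigma+\lambda)&-\beta_2\te(\sigma)\\
-\beta_3\te(\sigma)&\beta_4\te(\sigma-\lambda)\end{pmatrix}.
\]
Replacing $(v,x)$ by $(sv,sx)$ changes exactly one of the weights
\eqref{eq:weights}, and this gives
\begin{equation}\label{eq:ratio}
\frac{\te(\h+\sigma)}{\te(\sigma)}\cdot\frac{e_{sv}(sx)}{e_v(x)}
=-\kappa(\sigma)^{[sv>v]}.
\end{equation}
Restricting the first row to $u'$ therefore yields $\beta_2=1$. The subtorus
$\sigma=0$ fixes a projective line through $u$ and $u'$, so
$\Stab(u')|_u=e_{u'}\ne0$ at $\sigma=0$. Restricting the second row to $u'$ and
setting $\sigma=0$ thus yields $\beta_4=-\te(\h)/\te(\lambda)$.

Since $s^2=1$ and stable envelopes are linearly independent, $R(-\sigma)R(\sigma)$
is the scalar $\te(\h+\sigma)\te(\h-\sigma)$. Its upper right entry gives
$\beta_1=-\beta_4$. Its upper left entry at $\sigma=\lambda$ gives
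$\beta_3=\kappa(\lambda)$. So for every $u$, whether or not $u<su$,
\[
\frac{\te(\h+\sigma)}{\te(\sigma)}\,s\Stab(u)=
\delta(\sigma,\lambda)\Stab(u)-\kappa(\lambda)^{[su<u]}\Stab(su).
\]
Now restrict to $v$, divide by $e_v$, and apply \eqref{eq:ratio}.
\end{proof}

Draw the wiring diagram of a reduced word $u=s_{i_1}\cdots s_{i_l}$ from left to
right, with levels numbered from the top. One wire joins level $k$ on the right to
level $u(k)$ on the left; label it $y_k$. A \emph{state} is obtained by
\emph{opening} some of the crossings, that is, replacing each of them by two
horizontal arcs. The resulting curves are the \emph{strands}, and the strand that
reaches level $p$ on the left is labeled $x_p$. The state has \emph{type} $v$ if
its strands join each level $k$ on the right to level $v(k)$ on the left. Its
\emph{weight} is the product of
\begin{itemize}
\item $\delta(x'-x'',y'-y'')$ for each opened crossing, where $x',y'$ are the
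labels on its upper level immediately to its right, and $x'',y''$ are those on the
lower level;
\item $\kappa(x_p-x_q)^{\lfloor d/2\rfloor}$ for each pair of strands $x_p,x_q$
that cross $d$ times.
\end{itemize}

\begin{corollary}\label{cor:right}
The entry $S_{u,v}$ is the total weight of the states of type $v$. If $us>u$, then
\begin{equation}\label{eq:R}
S_{us,v}(x,y)=\delta(\tau,\rho)\,S_{u,v}(x,sy)+\kappa(\tau)^{[vs>v]}\,S_{u,vs}(x,sy).
\end{equation}
\end{corollary}

\begin{proof}
For the empty word the total weight is $[v=\id]=S_{\id,v}$. For $su>u$, prefix $s$
to a reduced word of $u$, and sort the states by whether the leftmost crossing is
opened. Removing an opened crossing removes the factor $\delta(\sigma,\lambda)$.
Removing an unopened one replaces $(v,x)$ by $(sv,sx)$. It also removes a factor
$\kappa(\sigma)$ exactly when the two strands cross an even number of times, that
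is, when $sv>v$. So the total weights satisfy \eqref{eq:L} for $su>u$, and the
first claim follows by induction.

For $us>u$, append $s$ to the word and sort by the rightmost crossing instead. Its
strands are $x_{v(i)}$ and $x_{v(i+1)}$, and they cross an even number of times
exactly when $vs>v$. Removing the crossing exchanges the labels $y_i$ and
$y_{i+1}$. This gives \eqref{eq:R}.
\end{proof}

In particular, $S_{u,v}$ depends on $x$ and $y$ only through differences. It is
regular when the $x_p$ are distinct modulo $\Lambda$, and the $y_k$ are too.

\subsection{Self-duality of full flags}
Let $w_0(k)=N+1-k$, and put $u^*=u^{-1}w_0$.

\begin{theorem}[\cite{RSVZ2}]\label{thm:flag}
We have $S_{u,v}(x,y,\h)=(-1)^{\inv(u)+\inv(v)}\,S_{v^*,u^*}(y,x^*,-\h)$.
\end{theorem}

\begin{proof}
Call the right-hand side $S'_{u,v}(x,y)$. By triangularity,
$S'_{\id,v}=[v=\id]=S_{\id,v}$. So it suffices to show that $S'$ satisfies
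\eqref{eq:R}.

Let $us>u$, and substitute $(v^*,u^*,sy,x^*,-\h)$ for $(u,v,x,y,\h)$ in
\eqref{eq:L}. Then $\sigma$ becomes $-\rho$, $\lambda$ becomes $-\tau$, and
$\delta(\sigma,\lambda)$ becomes $\delta(\tau,\rho)$. The function $\kappa$ is even
in its argument and in $\h$. Since $sv^*=(vs)^*$ and $*$ reverses the Bruhat order,
we obtain
\[
-\kappa(\tau)^{[vs>v]}\,S'_{u,vs}(x,sy)
=\delta(\tau,\rho)\,S'_{u,v}(x,sy)-S'_{us,v}(x,y).
\]
This is \eqref{eq:R}.
\end{proof}

\subsection{Proof of the Main Theorem}
We first make the charges positive, as in \cite[\S2.8]{BR}. Attach a D5 brane to
the left end of $\DD$ and an NS5 brane to the right end, with zero spaces on both
sides of each. This changes neither $X$ nor $X^!$. It does not change their forms
\eqref{eq:QX} either: the new terms involve only zero bundles, and a new D5 brane
on the left raises both $\ell_{k+1}$ and $r_k$ by one. All $a_j$ are shifted by
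$\h$. This is harmless, because by \eqref{eq:QX} the right-hand side of
\eqref{eq:main} depends only on their differences. Every table of $X$ gains a
first column and a last row of ones, which multiplies $\varepsilon(f)$ by a sign
that depends only on $r$ and $c$.

A transition of $\DD$ is an inverse transition of $\DD^!$. By (F2), (F3) and
Lemma~\ref{lem:HW}, we may thus assume that $\DD$ is separated with positive
charges. Proposition~\ref{prop:slice}(1) and Theorem~\ref{thm:special} then give
\eqref{eq:key}.

Next apply Proposition~\ref{prop:slice}(2) to $X^!$ with the variables
$(z,a,-\h)$. The slice variety has equivariant variables $z_i-(r_i-n)\h$ and
K\"ahler variables $a^*$. Its two vectors \eqref{eq:strings}, formed with $-\h$ in
place of $\h$, are $\hat z+(n-1)\h$ and $(\hat a)^*$. The table $f'$ is $f$ rotated
by a quarter turn. Its column order is the row order of $f$, and its row order is
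the reverse of the column order of $f$. Hence the permutation of $f'$ is
$(\hat f)^*$. Theorem~\ref{thm:special} now gives, after we drop the common shift
$(n-1)\h$,
\[
S^{X^!}_{g^!,f^!}(z,a,-\h)=S_{(\hat g)^*,(\hat f)^*}\big(\hat z,(\hat a)^*,-\h\big).
\]
By Theorem~\ref{thm:flag} and \eqref{eq:key}, the right-hand side equals
$(-1)^{\inv(\hat f)+\inv(\hat g)}S^X_{f,g}(a,z,\h)$.

It remains to identify the sign. Two ones of $f$ appear in the same order in both
numberings exactly when they share a column, or when one lies strictly northwest
of the other. Therefore
\[
\binom N2-\inv(\hat f)=\sum_j\binom{c_j}2+\sum_{i<k,\ j<l}f_{ij}f_{kl},
\]
and $(-1)^{\inv(\hat f)+\inv(\hat g)}=\varepsilon(f)\varepsilon(g)$. \qed

\begin{example}
Let $r=(1,2)$ and $c=(1,1,1)$, so that $X=T^*\mathbb P^2$, $\hat a=a$ and
$\hat z=(z_1,z_2-\h,z_2)$. Let $f$ and $g$ be the tables with first rows $(0,0,1)$
and $(1,0,0)$. Then $\hat f=s_1s_2s_1$ and $\hat g=s_2$. The only state of type
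$s_2$ opens the two outer crossings, so
\[
S^X_{f,g}=\delta(a_1-a_2,-\h)\,\delta(a_1-a_3,z_1-z_2+\h)
=\frac{\te(\h)\,\te(a_2-a_1+\h)\,\te(a_1-a_3+z_1-z_2+\h)}
{\te(a_1-a_2)\,\te(a_1-a_3)\,\te(z_1-z_2+\h)}.
\]
This agrees with the product formula for projective spaces in \cite[\S5.6]{BR}.
\end{example}

\begin{thebibliography}{RSVZ2}

\bibitem[AO]{AO} M.~Aganagic, A.~Okounkov, \emph{Elliptic stable envelopes},
J. Amer. Math. Soc. 34 (2021), 79--133.

\bibitem[BD]{BD} T.~M.~Botta, H.~Dinkins, \emph{Vertex functions for bow varieties
and their mirror symmetry}, arXiv:2507.13219.

\bibitem[BR]{BR} T.~M.~Botta, R.~Rim\'anyi, \emph{Bow varieties: Stable envelopes
and their 3d mirror symmetry}, arXiv:2308.07300.

\bibitem[GK]{GK} D.~Gaiotto, P.~Koroteev, \emph{On three dimensional quiver gauge
theories and integrability}, arXiv:1304.0779.

\bibitem[Ji]{Ji} Y.~Ji, \emph{Bow varieties as symplectic reductions of
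$T^*(GL_n/P)$}, with an appendix by M.~Franz, arXiv:2312.04696.

\bibitem[KRW]{KRW} S.~Kumar, R.~Rim\'anyi, A.~Weber, \emph{Elliptic classes of
Schubert varieties}, Math. Ann. 378 (2020).

\bibitem[LXZ]{LXZ} C.~Lenart, R.~Xiong, C.~Zhong, \emph{Combinatorial aspects of
elliptic Schubert calculus}, arXiv:2510.04336.

\bibitem[LR]{LR} J.~Lyu, R.~Rim\'anyi, \emph{Goresky--MacPherson duality for bow
varieties of affine type A}, arXiv:2611.37714.

\bibitem[MV]{MV} I.~Mirkovi\'c, M.~Vybornov, \emph{On quiver varieties and affine
Grassmannians of type A}, arXiv:math/0206084.

\bibitem[Na]{Na} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and
Kac--Moody algebras}, Duke Math. J. 76 (1994).

\bibitem[NT]{NT} H.~Nakajima, Y.~Takayama, \emph{Cherkis bow varieties and Coulomb
branches of quiver gauge theories of affine type A}, Selecta Math. 23 (2017),
arXiv:1606.02002.

\bibitem[Ok]{Ok} A.~Okounkov, \emph{Inductive construction of stable envelopes},
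Lett. Math. Phys. 111 (2021), arXiv:2007.09094.

\bibitem[RS]{RS} R.~Rim\'anyi, Y.~Shou, \emph{Bow varieties---geometry,
combinatorics, characteristic classes}, arXiv:2012.07814.

\bibitem[RSVZ1]{RSVZ1} R.~Rim\'anyi, A.~Smirnov, A.~Varchenko, Z.~Zhou,
\emph{3d mirror symmetry and elliptic stable envelopes}, arXiv:1902.03677.

\bibitem[RSVZ2]{RSVZ2} R.~Rim\'anyi, A.~Smirnov, A.~Varchenko, Z.~Zhou,
\emph{Three-dimensional mirror self-symmetry of the cotangent bundle of the full
flag variety}, SIGMA 15 (2019), arXiv:1906.00134.

\bibitem[RW]{RW} R.~Rim\'anyi, A.~Weber, \emph{Elliptic classes on Langlands dual
flag varieties}, arXiv:2007.08976.

\bibitem[Ta]{Ta} Y.~Takayama, \emph{Nahm's equations, quiver varieties and
parabolic sheaves}, Publ. Res. Inst. Math. Sci. 52 (2016).

\end{thebibliography}

\end{document}
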